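\documentclass{amsart}

\usepackage{amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{prob}[lemma]{Problem}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{nota}[lemma]{Notation}

\numberwithin{equation}{section}

\newcommand{\ci}{\mathrel{\sim_i}}
\newcommand{\inv}{^{-1}}
\newcommand{\fr}{\mathcal{FI}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\pref}{pref}
\DeclareMathOperator{\teeth}{teeth}

\title{One-Variable Equations in Free Inverse Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a free group or a free monoid, one can decide in polynomial time whether an equation in one unknown has a solution.
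For free inverse semigroups, algorithms have been found for special classes of such equations, but the general case has
remained open. We prove that the problem is undecidable in every free inverse semigroup or monoid of rank at least two.
This holds for a single equation in which all constants but one are fixed, and even if the inverse of the unknown does not occur.
The problem is related to inverse semigroup conjugacy. Equations in idempotent unknowns are known to be decidable, and we show that
a single equation in two idempotent unknowns becomes undecidable once they are required to be conjugate.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:int}

Let $\fr(X)$ be the free inverse semigroup on a nonempty set $X$, so that $\fr(X)^1$ is the free inverse monoid on $X$.

\begin{definition}
A \emph{one-variable equation} over $\fr(X)$ is an expression $u(z)=v(z)$, where $u$ and $v$ are words over
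$X\cup X\inv\cup\{z,z\inv\}$. A \emph{solution} is an element whose substitution for $z$ makes the two sides equal.
The equation is \emph{inversion-free} if $z\inv$ does not occur in it.
\end{definition}

Such equations arise from conjugacy. Elements $s$ and $t$ of an inverse semigroup $S$ are \emph{conjugate} in the sense of
Ara\'ujo, Kinyon and Konieczny \cite{AKK18,AKK19}, written $s\ci t$, when
\begin{equation}\label{eq:conj}
z\inv sz=t\quad\text{and}\quad ztz\inv=s
\end{equation}
have a common solution in $S^1$. These authors decide \eqref{eq:conj} in $\fr(X)$ by conjugating one letter at a time.
Geometrically, conjugation moves the roots of a Munn tree and leaves the tree itself unchanged.

We settle the solvability problem for arbitrary one-variable equations, left open by the work of
Deis, Meakin and S\'enizergues \cite{DMS07} and of Diekert, Martin, S\'enizergues and Silva \cite{DMSS17}.
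A pair of conjugate idempotents is one tree seen from two roots. An equation in the pair can therefore compare the tree with a translate of itself,
and the length of the translation is not fixed by the equation. This is enough to simulate a machine with two counters.

Let $|X|\geq2$. All our results hold both in $\fr(X)$ and in $\fr(X)^1$. The first two (Section~\ref{sec:idem}) are about conjugate idempotents.
\begin{itemize}
\item[(1)] It is undecidable whether a single equation in two unknowns $e,f$ has a solution in which $e$ and $f$ are conjugate idempotents
(Theorem~\ref{thm:idem}).
\item[(2)] It is undecidable whether a single one-variable equation has a solution, even if $z$ occurs only in the factors $zz\inv$ and $z\inv z$
(Corollary~\ref{cor:one}).
\end{itemize}
The next one (Section~\ref{sec:free}) removes inversion of the unknown, by using products of the elements $a^vza^{-v}$, where $a\in X$.
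\begin{itemize}
\item[(3)] It is undecidable whether a single inversion-free one-variable equation has a solution (Theorem~\ref{thm:free}).
\end{itemize}
In each of (1)--(3), undecidability holds for a family of equations that differ only in one idempotent constant, which occurs once.
The remaining results (Section~\ref{sec:cons}) are consequences, for finite $X$.
\begin{itemize}
\item[(4)] Solvability of one-variable equations is decidable in rank one and in no other rank (Theorem~\ref{thm:rank}).
\item[(5)] Any finite system, in any number of unknowns, can be effectively replaced by one inversion-free one-variable equation that is solvable
exactly when the system is. The length of a shortest solution has no computable bound (Corollary~\ref{cor:univ}).
\item[(6)] It is undecidable whether $u(z)\ci v(z)$ for some $z$ (Corollary~\ref{cor:conj}).
\end{itemize}

Let us compare these statements with what was known. Makanin proved that solvability of systems of equations is decidable in free monoids
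\cite{Ma77} and in free groups \cite{Ma82}. With one unknown, linear time suffices in free monoids \cite{Je16}, and polynomial time,
in fact cubic time, suffices in free groups \cite{BGM09,FJ21}. In free inverse monoids, Choffrut \cite{Ch93} decided the equation $sz=zt$.
On the other hand, Rozenblat \cite{Ro85} proved that solvability of finite systems in several unknowns is undecidable in rank at least two.

Subsequent work looked for decidable cases. Deis, Meakin and S\'enizergues \cite{DMS07} showed how to decide whether a given solution in the
free group lifts to the free inverse monoid, and used this to treat certain classes of one-variable equations.
Diekert, Martin, S\'enizergues and Silva \cite{DMSS17} proved that solvability of systems in idempotent unknowns is complete for exponential time,
with the lower bound holding for systems of two equations. They also obtained decidability for systems with only finitely many solutions in the free group,
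and for one-variable systems that contain what they call an unbalanced equation. As far as we know, undecidability had not been established
either for one-variable systems or for single equations in any number of unknowns. Statements (2) and (3) impose both restrictions at once.
Statement (1) shows that the decidability theorem for idempotent unknowns does not survive one conjugacy constraint.

Several of our tools come from earlier work. The passage from equations to unions of translates of finite sets is the method of \cite{DMS07,DMSS17}.
Storing two counters as a quotient and a remainder modulo a parameter is an idea used by G\"oller, Haase, Ouaknine and Worrell \cite{GHOW10}
for parametric one-counter automata. Je\.z and Okhotin \cite{JO10} stored several sets of numbers in the residue classes of one set.
Comb-shaped Munn trees with moving roots occur in the study of conjugacy languages by Carvalho and Monteiro \cite{CM26}.
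Finally, language equations over a free monoid can be merged by means of a prefix code \cite[\S3]{DMSS17}. That device does not apply directly in a free
group, where an unknown set may cancel any chosen prefix. Much of our work consists in making a single equation exclude this cancellation.

We close the introduction with the link between conjugacy and equations in one unknown. It is valid in all inverse semigroups; compare
\cite[Prop.~1.3 and Lemma~6.2]{AKK18}.

\begin{lemma}\label{lem:conj}
Idempotents $e$ and $f$ of an inverse semigroup $S$ are conjugate if and only if $e=zz\inv$ and $f=z\inv z$ for some $z\in S$.
\end{lemma}
\begin{proof}
Suppose $g\inv eg=f$ and $gfg\inv=e$, where $g\in S^1$. The second equality gives $gg\inv e=e$. For $z=eg$ we then have
$zz\inv=egg\inv e=e$ and $z\inv z=g\inv eg=f$. Conversely, $z\inv(zz\inv)z=z\inv z$ and $z(z\inv z)z\inv=zz\inv$ for every $z$.
\end{proof}

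\section{Conjugacy and Munn trees}
\label{sec:munn}

Let $F$ be the free group on $X$, whose elements we identify with reduced words. Write $\pref(g)$ for the set of prefixes of $g\in F$.
By a \emph{tree} we mean a finite, nonempty, prefix-closed subset of $F$. By the theorem of Scheiblich \cite{Sc73} and Munn \cite{Mu74},
$\fr(X)^1$ is the set of pairs $(P,x)$, where $P$ is a tree and $x\in P$, with the operations
\[
(P,x)(Q,y)=(P\cup xQ,\,xy),\qquad (P,x)\inv=(x\inv P,\,x\inv).
\]
A reduced word $g$ represents $(\pref(g),g)$, and $\fr(X)$ consists of all pairs except $(\{1\},1)$.
For $w=(P,x)$, we call $T(w)=P$ the \emph{tree} of $w$ and $x$ the \emph{image} of $w$ in $F$.

The idempotents are the elements with image $1$. For idempotents $e,f$ and a reduced word $g$,
\begin{equation}\label{eq:trees}
T(ef)=T(e)\cup T(f),\qquad T(geg\inv)=\pref(g)\cup gT(e).
\end{equation}
In particular, $ef=f$ if and only if $T(e)\subseteq T(f)$. The next lemma is the idempotent case of \cite[Thm.~7.9]{AKK19}.

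\begin{lemma}\label{lem:root}
Idempotents $(P,1)$ and $(Q,1)$ are conjugate if and only if $Q=x\inv P$ for some $x\in P$.
\end{lemma}
\begin{proof}
If $z=(P,x)$, then $zz\inv=(P,1)$ and $z\inv z=(x\inv P,1)$. Now apply Lemma~\ref{lem:conj}.
\end{proof}

\begin{nota}
We write $\N=\{0,1,2,\ldots\}$, and $[i,j]$ denotes an interval of integers. Until Section~\ref{sec:cons}, we assume that $|X|\geq2$ and fix distinct
$a,b\in X$. The \emph{height} of $g\in F$ is the exponent sum of $b$ in $g$, and $\pi(g)$ is the exponent sum of $a$. Put
\[
\Gamma=\{a^i,\,a^ib:i\in\Z\},\qquad \Gamma^+=\{a^i,\,a^ib:i\in\N\}.
\]
The \emph{spine} of a set $W\subseteq F$ is $\{i\in\Z:a^i\in W\}$, and its set of \emph{teeth} is $\teeth(W)=\{i\in\Z:a^ib\in W\}$.
The spine and the teeth of an element of $\fr(X)^1$ are those of its tree. For $N\in\N$ and $S\subseteq[0,N]$, let $\Gamma(S,N)$ be the tree
contained in $\Gamma^+$ that has spine $[0,N]$ and set of teeth $S$. Finally, for $v\in\Z$, let
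\[
\theta_v=a^vbb\inv a^{-v}.
\]
\end{nota}

The following facts will be used without comment.
\begin{itemize}
\item The spine of a tree is an interval containing $0$, and a subset of $\Gamma$ is determined by its spine and its teeth.
\item For all $W\subseteq F$ and $v\in\Z$, we have $\teeth(a^vW)=\teeth(W)+v$.
\item The idempotent $\theta_v$ has tree $\pref(a^vb)$, so $v$ is its only tooth.
\end{itemize}

For example, $\theta_0\theta_3$ has tree $\Gamma(\{0,3\},3)$. Moving the root to $a^2$ gives the conjugate idempotent $\theta_{-2}\theta_1$.
In general, moving the root of $\Gamma(S,N)$ to $a^\nu$ replaces $S$ by $S-\nu$.

\section{Shift systems}
\label{sec:shift}

In this section we prove that inclusions between translates of finite sets of integers can simulate a machine, provided that one translation
length is unknown. We then show how to store all the sets in one.

\subsection{Simulation of a two-counter machine}

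\begin{definition}
Let $S_1,\ldots,S_k$ and $n$ be unknowns. A \emph{set atom} is an expression $S_p+d+\eta n$, and a \emph{constant atom} is an expression
$\{d+\eta n\}$, where $d,\eta\in\Z$. In both cases $\eta$ is the \emph{level} of the atom. A \emph{shift system} is a finite set of inclusions
\begin{equation}\label{eq:incl}
\alpha_0\subseteq\alpha_1\cup\dots\cup\alpha_r,
\end{equation}
where the $\alpha_i$ are atoms and $r\in\{1,2\}$. A \emph{solution} consists of finite sets $S_1,\ldots,S_k\subseteq\Z$ and a number $n\in\N$
that satisfy all the inclusions.
\end{definition}

A \emph{two-counter machine} is a finite list of instructions, numbered from $1$, acting on two counters with values in $\N$.
An instruction either halts, or \emph{increments} a specified counter and passes to an instruction $p$, or \emph{tests} a specified counter.
A test passes to an instruction $p$ if the counter is zero; otherwise it decrements the counter and passes to an instruction $p'$.
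A \emph{configuration} $(q,i,j)$ lists the current instruction and the two values. The \emph{run on input} $t\in\N$ starts at $(1,t,0)$.

\begin{lemma}\label{lem:minsky}
There is a two-counter machine for which the set
\[
A=\{t\in\N:\text{the run on input $t$ contains only finitely many distinct configurations}\}
\]
is a many-one complete recursively enumerable set. In particular, $A$ is undecidable.
\end{lemma}
\begin{proof}
For any machine, $t\in A$ exactly when the run halts or repeats a configuration, so $A$ is recursively enumerable.
Take a register machine whose halting set is complete, and add a register that is incremented after every step. By Minsky's theorem
\cite[\S14.1]{Mi67}, it is simulated by a two-counter machine that represents the register contents $i_1,i_2,i_3,\ldots$ by the counter values
$(2^{i_1}3^{i_2}5^{i_3}\cdots,0)$. These values are unbounded in a computation that does not halt. Hence $2^y\in A$ if and only if the register
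machine halts on input $y$.
\end{proof}

We fix this machine and this set $A$ for the rest of the paper. For $t\in\N$, we define a shift system $\Sigma_t$. Its set unknowns are
$U,B,O,Z,Y,Y',I$, an unknown $W_q$ for each instruction $q$, and unknowns $W_q',W_q''$ for each test $q$. The first inclusions are:
\begin{itemize}
\item[(S1)] $U\subseteq\{0\}\cup(U+1)$, and $V\subseteq U$ for every other set unknown $V$;
\item[(S2)] $B-n\subseteq\{-1\}\cup(B-1-n)$;
\item[(S3)] $O\subseteq\{0\}$, \ $Z-n\subseteq(O-n)\cup Z$;
\item[(S4)] $Y'\subseteq B$, \ $Y'\subseteq B+1$, \ $Y-n\subseteq(Y'-n)\cup Y$;
\item[(S5)] $\{t\}\subseteq I$, \ $I\subseteq B$, \ $I\subseteq W_1$.
\end{itemize}
Each instruction $q$ that does not halt contributes the following, with $p$ and $p'$ as above:
\begin{itemize}
\item[(S6)] if $q$ increments the first counter: $W_q\subseteq W_p-1$, \ $W_q\subseteq Y-1$;
\item[(S7)] if $q$ increments the second counter: $W_q\subseteq W_p-n$;
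\item[(S8)] if $q$ tests the first counter: $W_q\subseteq W_q'\cup W_q''$, \ $W_q'\subseteq Z$, \ $W_q'\subseteq W_p$, \ $W_q''\subseteq Y$, \ $W_q''\subseteq W_{p'}+1$;
\item[(S9)] if $q$ tests the second counter: $W_q\subseteq W_q'\cup W_q''$, \ $W_q'\subseteq B$, \ $W_q'\subseteq W_p$, \ $W_q''-n\subseteq W_{p'}$.
\end{itemize}
Note that set atoms have level $0$ or $-1$, constant atoms have level $0$, and each left-hand side has the form $V$, $V-n$ or $\{t\}$.
The number $t$ enters in just one atom.

\begin{prop}\label{prp:shift}
If $\Sigma_t$ has a solution, then $t\in A$. If $t\in A$, then for every sufficiently large $n$, the system $\Sigma_t$ has a solution with this $n$
and with all sets contained in $\N$.
\end{prop}
\begin{proof}
Consider a solution. By (S1), the finite set $U$ cannot have a least element other than $0$, so all the sets lie in $\N$. By (S2), $B$ cannot have
a greatest element other than $n-1$, so $B\subseteq[0,n-1]$. Thus $n>t\geq0$ by (S5), and $Y'\subseteq[1,n-1]$ by (S4).
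By induction on $v$, (S3) shows that every $v\in Z$ is divisible by $n$, and (S4) shows that no $v\in Y$ is.

We claim that every configuration $(q,i,j)$ of the run on input $t$ satisfies $i<n$ and $i+jn\in W_q$. This holds for $(1,t,0)$ by (S5).
Assume it for $(q,i,j)$, and put $v=i+jn$. If $q$ increments the first counter, then $v+1\in W_p\cap Y$, and $v+1\in Y$ gives $i+1<n$.
If $q$ increments the second counter, then $v+n\in W_p$. Suppose that $q$ tests the first counter. If $v\in W_q'$, then $v\in Z\cap W_p$, and so $i=0$.
If $v\in W_q''$, then $v\in Y$, so $i\neq0$, and $v-1\in W_{p'}$. Suppose that $q$ tests the second counter. If $v\in W_q'$, then $v\in B\cap W_p$,
and so $j=0$. If $v\in W_q''$, then $v-n\in W_{p'}\subseteq\N$, and so $j\neq0$. In all cases the next configuration satisfies the claim.
Since the sets $W_q$ are finite and $i+jn$ determines $i$ and $j$, we obtain $t\in A$.

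Conversely, let $t\in A$, and let $n$ exceed all values of the first counter in the run. Call $i+jn$ the \emph{code} of $(q,i,j)$, and choose $K\geq n$
greater than all codes in the run. Put $U=[0,K]$, $B=[0,n-1]$, $O=\{0\}$, $Y'=[1,n-1]$, $I=\{t\}$, $Z=U\cap n\Z$ and $Y=U\setminus Z$.
Let $W_q$ consist of the codes of the configurations $(q,i,j)$ in the run. For a test $q$, let $W_q'$ consist of those for which the tested counter is zero,
and let $W_q''=W_q\setminus W_q'$. Then (S1)--(S5) are immediate, and (S6)--(S9) hold because the successor of a configuration in the run is again
in the run.
\end{proof}

\subsection{Storing several sets in one}

\begin{nota}\label{not:m}
Given a shift system with set unknowns $S_1,\ldots,S_k$, where $k\geq1$, put
\[
m=2k+3,\qquad D=\{1,3,\ldots,m-2\},\qquad G=\{2,4,\ldots,m-1\},\qquad R=(\{0\}\cup D)+m\Z.
\]
Thus $\Z\setminus R=G+m\Z$. All congruences below are modulo $m$. A \emph{marker} is an integer congruent to $0$ or $1$. Markers belong to $R$.
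\end{nota}

\begin{lemma}\label{lem:res}
Let $i\in\Z$.
\begin{itemize}
\item[\rm(1)] If $i,i+1\in R$, then $i\equiv0$.
\item[\rm(2)] If $i\in R$ and $d\in D$, then $i+d\not\equiv0$.
\item[\rm(3)] If $i\not\equiv0$, then $i-d$ is a marker for some $d\in D$.
\end{itemize}
\end{lemma}
\begin{proof}
If $i\in R$ and $i\not\equiv0$, then $i+1\in G+m\Z$, which proves (1). No element of $D$ is a multiple of $m$. Neither is a sum of two elements of $D$,
since it is an even number in $[2,2m-4]$ and $m$ is odd. This proves (2). Statement (3) holds because $D\cup(D+1)=[1,m-1]$.
\end{proof}

\begin{definition}
The \emph{tracks} of a finite set $S\subseteq\Z$ are the sets $S_p=\{i\in\Z:mi+2p+1\in S\}$, where $1\leq p\leq k$.
Conversely, let $S_1,\ldots,S_k\subseteq\N$ be finite, and let $N$ be so large that $[0,N]$ contains all the sets $mS_p+2p+1$.
The \emph{packing} of $S_1,\ldots,S_k$ in $[0,N]$ is the union of the sets $mS_p+2p+1$ and the set of all markers in $[0,N]$.
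It is a subset of $R$ with tracks $S_1,\ldots,S_k$.
\end{definition}

For example, if $k=2$, then $m=7$, and the packing of $\{0\}$ and $\{1\}$ in $[0,12]$ is $\{0,1,3,7,8,12\}$.

The \emph{offset} of a set atom $\alpha=S_p+d+\eta n$ is $v=md-2p-1$, and we put $\widehat\alpha=S+v+\eta\nu$.
The \emph{offset} of a constant atom $\alpha=\{d+\eta n\}$ is $v=md$, and we put $\widehat\alpha=\{v+\eta\nu\}$.
If $S_1,\ldots,S_k$ are the tracks of $S$ and $\nu=mn$, then the definitions give
\begin{equation}\label{eq:track}
\widehat\alpha\cap m\Z=m\alpha\qquad\text{for every atom $\alpha$.}
\end{equation}
We will test inclusions on the multiples of $m$. By Lemma~\ref{lem:res}, translates of a packing by the elements of $D$ can be used to cover
the other residue classes without disturbing this one.

\section{Equations in conjugate idempotents}
\label{sec:idem}

In this section we turn $\Sigma_t$ into one equation in two conjugate idempotents. Notation~\ref{not:m} refers to $\Sigma_t$, and so does not depend on $t$.

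\subsection{A system with one unknown set}

Let $\Sigma_t'$ consist of the following inclusions in a finite set $S\subseteq\Z$ and a number $\nu\in\N$:
\begin{itemize}
\item[(a)] for each $s\in G$, the inclusion $S\subseteq(R\cap[0,2m])\cup\bigcup_{d\in D}(S+s+d)$;
\item[(b)] the inclusions $\{0\}\subseteq S-\nu$ and $\{1\}\subseteq S-\nu$;
\item[(c)] for each inclusion \eqref{eq:incl} of $\Sigma_t$, with $\eta$ the level of $\alpha_0$, the inclusion
\[
\widehat\alpha_0\subseteq\widehat\alpha_1\cup\dots\cup\widehat\alpha_r\cup\bigcup_{d\in D}\bigl((S+d+\eta\nu)\cup(S+d-2m+\eta\nu)\bigr).
\]
\end{itemize}

\begin{lemma}\label{lem:oneset}
If $\Sigma_t'$ has a solution, then $t\in A$. If $t\in A$, then $\Sigma_t'$ has a solution with $S\subseteq[0,N]$ and $0<\nu\leq N$ for some $N$.
\end{lemma}
\begin{proof}
Let $(S,\nu)$ be a solution. Suppose that $S\not\subseteq R$, and let $i$ be the least element of $S\setminus R$. Then $i\equiv s$ for some $s\in G$,
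and (a) gives $i=i'+s+d$ with $i'\in S$ and $d\in D$. Here $i'<i$, so $i'\in R$, while $i'+d\equiv0$. This contradicts Lemma~\ref{lem:res}(2).
Hence $S\subseteq R$. By (b) and Lemma~\ref{lem:res}(1), $\nu=mn$ for some $n\in\N$. Intersect (c) with $m\Z$.
By Lemma~\ref{lem:res}(2) and \eqref{eq:track}, the tracks of $S$ together with $n$ solve $\Sigma_t$. So $t\in A$ by Proposition~\ref{prp:shift}.

Conversely, let $t\in A$. Take a solution of $\Sigma_t$ in subsets of $\N$ with $n\geq1$. Put $\nu=mn$, and let $S$ be the packing of the solution in $[0,N]$,
where $N\geq\nu+2m$. Then (b) holds. For (a), let $i\in S$ with $i>2m$. Since $i\in R$, we have $i-s\not\equiv0$, so $i-s-d$ is a marker for some $d\in D$.
This marker lies in $[0,N]$, and hence in $S$.

In (c), the multiples of $m$ in $\widehat\alpha_0$ belong to the right-hand side by \eqref{eq:track}. If $\widehat\alpha_0$ has any other element,
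then $\alpha_0=S_p+\eta n$ for some $p$, and the element is $i+\eta\nu$, where $i\in[-m,N]$ and $i\not\equiv0$. Choose $d\in D$ such that $i-d$ is a marker.
Since $i-d\in[-2m,N]$, one of the markers $i-d$ and $i-d+2m$ lies in $[0,N]$, and hence in $S$. So (c) holds.
\end{proof}

\subsection{Reduction to a single equation}

Number the inclusions of $\Sigma_t'$ from $1$ to $J$, beginning with one of type (a). Each side of each inclusion is a finite union of terms
$\{v\}$, $S+v$ and $S+v-\nu$, where $v\in\Z$. Replace these terms by
\[
\theta_v,\qquad a^vea^{-v},\qquad a^vfa^{-v},
\]
respectively, and replace unions by products. Let $\lambda_j$ and $\rho_j$ be the words obtained from the left-hand and right-hand sides of the $j$th inclusion.
Thus $\lambda_1=e$. We take two more copies of the first pair, $\lambda_{-1}=\lambda_0=\lambda_1$ and $\rho_{-1}=\rho_0=\rho_1$, and define
\[
c_{-1}=b\inv,\qquad c_0=b^4,\qquad c_j=a^jb^2\quad(1\leq j\leq J),
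\]
\[
\lambda=\prod_{j=-1}^Jc_j\lambda_jc_j\inv,\qquad\rho=\prod_{j=-1}^Jc_j\rho_jc_j\inv.
\]
The word $\rho$ does not depend on $t$, and $\lambda$ depends on $t$ only through one factor $\theta_{mt}$.
If $e$ and $f$ are idempotents, then so are $\lambda$ and $\rho$, and \eqref{eq:trees} gives
\begin{equation}\label{eq:rho}
T(\rho)=\bigcup_{j=-1}^J\bigl(\pref(c_j)\cup c_jT(\rho_j)\bigr),
\end{equation}
with a similar formula for $T(\lambda)$. The two extra copies are placed at the lowest and the highest height. This forces the shape of a solution.

\begin{lemma}\label{lem:shape}
Let $e=(P,1)$ and $f=(Q,1)$, where $Q=x\inv P$ and $x\in P$. If $\lambda\rho=\rho$, then $P\subseteq\Gamma^+$.
\end{lemma}
\begin{proof}
We have $b\inv P\cup b^4P\subseteq T(\lambda)\subseteq T(\rho)$. Each $T(\rho_j)$ is a union of a subset of $\Gamma$ and of sets $a^vP$ and $a^vQ$.
Moreover, $T(\rho_1)$ is a union of a subset of $\Gamma^+$ and of sets $a^vP$ with $v>0$. The latter fact has the following consequence.
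\begin{itemize}
\item[$(*)$] Let $\Omega\subseteq F\setminus\Gamma^+$ satisfy $a\inv\Omega\subseteq\Omega$. If $P\cap\Omega\subseteq T(\rho_1)$, then $P\cap\Omega=\emptyset$.
\end{itemize}
Indeed, otherwise choose $p\in P\cap\Omega$ with $\pi(p)$ least. Then $p\in a^vP$ for some $v>0$, and $a^{-v}p\in P\cap\Omega$ contradicts the choice of $p$.

Let $\mu$ and $M$ be the least and the greatest height in $P$, and let $\xi$ be the height of $x$. Then $\mu\leq0$ and $\mu\leq\xi\leq M$,
and the heights in $Q$ lie in $[\mu-\xi,M-\xi]$.

We first prove that $\xi\geq0$ implies $M\leq1$. Suppose that $\xi\geq0$ and $M\geq2$. Then all heights in all $T(\rho_j)$ are at most $M$.
So among the sets in \eqref{eq:rho}, only $c_0T(\rho_0)=b^4T(\rho_1)$ can contain an element of height $M+4$. It follows that every $p\in P$ of height $M$
lies in $T(\rho_1)$. This contradicts $(*)$, applied to the set of all elements of $F$ of height $M$.

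Since $\xi\leq M$, we now have $\xi\leq1$, whatever the sign of $\xi$. Thus all heights in all $T(\rho_j)$ are at least $\mu-1$. Suppose that $\mu<0$.
All heights in the sets $\pref(c_j)$ are at least $-1$, and those in $c_jT(\rho_j)$, for $j\geq0$, are at least $\mu+1$.
So only $b\inv T(\rho_1)$ can contain an element of height $\mu-1$. Hence every $p\in P$ of height $\mu$ lies in $T(\rho_1)$, which again contradicts $(*)$.
Therefore $\mu=0$, so $\xi\geq0$, and so $M\leq1$.

All heights in all $T(\rho_j)$ are now at most $1$. Thus every element of $T(\rho)$ of height at least $4$ belongs to $b^4T(\rho_1)$
(this includes the element $b^4$ of $\pref(c_0)$). Hence $P\subseteq T(\rho_1)$, and $(*)$ with $\Omega=F\setminus\Gamma^+$ gives the result.
\end{proof}

Once the shape is known, the factors of $\lambda$ and $\rho$ can no longer interfere with one another.

\begin{lemma}\label{lem:sep}
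Under the hypotheses of Lemma~\ref{lem:shape}, $\teeth(\lambda_j)\subseteq\teeth(\rho_j)$ for all $j\in[1,J]$.
\end{lemma}
\begin{proof}
Since $x\in P\subseteq\Gamma^+$, each reduced word $w$ in any $T(\rho_l)$ contains at most one letter $b\inv$. So, for $l\geq1$, the reduced form of
$c_lw=a^lb^2w$ begins with $a^lb$. Further, $T(\rho_1)\subseteq\Gamma^+$, so no reduced word in $b^4T(\rho_1)$ or $b\inv T(\rho_1)$ begins with $a$.
By \eqref{eq:rho}, the words in $T(\rho)$ that begin with $a^jb$ therefore all lie in $\pref(c_j)\cup c_jT(\rho_j)$.

Let $a^ib\in T(\lambda_j)$. Then $c_ja^ib$ belongs to $T(\lambda)\subseteq T(\rho)$, begins with $a^jb$, and is not a prefix of $c_j$.
Thus $a^ib\in T(\rho_j)$.
\end{proof}

\begin{theorem}\label{thm:idem}
The equation $\lambda\rho=\rho$ has a solution in conjugate idempotents $e,f$ of $\fr(X)$, or of $\fr(X)^1$, if and only if $t\in A$.
Hence solvability of a single equation in two conjugate idempotents is undecidable.
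\end{theorem}
\begin{proof}
Suppose that there is a solution in $\fr(X)^1$. By Lemma~\ref{lem:root}, it has the form considered in Lemmas~\ref{lem:shape} and~\ref{lem:sep}.
For the inclusion $\{0\}\subseteq S-\nu$ we have $\lambda_j=\theta_0$ and $\rho_j=f$, so Lemma~\ref{lem:sep} gives $b\in Q$.
Thus both $x$ and $xb$ lie in $P\subseteq\Gamma^+$, which forces $x=a^\nu$ for some $\nu\in\N$. Put $S=\teeth(P)$. Then $\teeth(Q)=S-\nu$,
so $\teeth(\lambda_j)$ and $\teeth(\rho_j)$ are the two sides of the $j$th inclusion of $\Sigma_t'$. By Lemmas~\ref{lem:sep} and~\ref{lem:oneset}, $t\in A$.

Conversely, let $t\in A$, and take $S,\nu,N$ from Lemma~\ref{lem:oneset}. Put $P=\Gamma(S,N)$, $e=(P,1)$ and $f=(a^{-\nu}P,1)$.
These are conjugate idempotents of $\fr(X)$. It suffices to prove that $T(\lambda_j)\subseteq T(\rho_j)$ for all $j\in[1,J]$.
Both trees lie in $\Gamma$, and the inclusion holds for their teeth. If $\lambda_j=\theta_v$, this is enough, since $T(\rho_j)$ is prefix-closed.
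In the other cases we compare the spines, which are intervals containing $0$. For type (a), the spine of $\lambda_j$ is $[0,N]$, and that of $\rho_j$
contains $N+s+1$. For type (c), we have $\lambda_j=a^vga^{-v}$, where $g\in\{e,f\}$ and $1-2m\leq v\leq1$, and $\rho_j$ has the factors
$a^{1-2m}ga^{2m-1}$ and $aga\inv$. In both cases, the spine of $\rho_j$ contains that of $\lambda_j$.
\end{proof}

By Lemma~\ref{lem:conj}, we obtain the answer to the one-variable problem.

\begin{corollary}\label{cor:one}
The one-variable equation obtained from $\lambda\rho=\rho$ by substituting $zz\inv$ for $e$ and $z\inv z$ for $f$ has a solution in $\fr(X)$,
or in $\fr(X)^1$, if and only if $t\in A$. Hence solvability of a single one-variable equation is undecidable.
\end{corollary}

\section{Inversion-free equations}
\label{sec:free}

We now dispense with $z\inv$. If $z$ has image $a^\nu$, then each occurrence of $z$ advances by $\nu$ along the spine, and without $z\inv$ we cannot
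come back. So there is room for only one set atom at each level, and we begin by adapting $\Sigma_t$ to this restriction.

For each set unknown $V$ of $\Sigma_t$ and each $i\in\{1,2\}$, add an unknown $V^{(i)}$ and the inclusions $V\subseteq V^{(i)}-2in$ and $V^{(i)}-2in\subseteq V$.
In each original inclusion \eqref{eq:incl}, if $i\geq1$ and $\alpha_i$ involves $V$, then replace that occurrence of $V$ by $V^{(i)}-2in$.
The set atoms of any one inclusion now have distinct levels. Throughout this section, $k$ is the number of set unknowns in this larger system, and
$m,D,G,R$ are given by Notation~\ref{not:m}. Finally, add $mn$ to every constant atom, and call the resulting system $\Sigma_t^*$.
The last step merely translates all the sets in a solution by $mn$. So Proposition~\ref{prp:shift} gives the following.

\begin{lemma}\label{lem:star}
If $\Sigma_t^*$ has a solution, then $t\in A$. If $t\in A$, then for every sufficiently large $n$, the system $\Sigma_t^*$ has a solution with this $n$
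in which all elements of all sets are at least $mn$.
\end{lemma}

\subsection{Equations between ladders}

\begin{definition}
For $v\in\Z$, put $z_v=a^vza^{-v}$. For a finite set $C\subseteq\Z$, put $\theta_C=\prod_{v\in C}\theta_v$. A \emph{ladder} of length $L\geq1$ is a word
\[
u=\theta_{C_0}\,z_{v_0}\,\theta_{C_1}\,z_{v_1}\cdots\theta_{C_{L-1}}\,z_{v_{L-1}}\,\theta_{C_L}
\]
in which $1\in C_0$. The other sets $C_l$ may be empty.
\end{definition}

Suppose that $z=(P,a^\nu)$, where $\nu\in\Z$, and put $S=\teeth(P)$. Then $u$ has image $a^{L\nu}$, and $T(u)$ is the union of a subset of $\Gamma$
and the sets $a^{v_l+l\nu}P$, where $0\leq l<L$. Moreover,
\begin{equation}\label{eq:ladder}
\teeth(u)=\bigcup_{l=0}^{L}(C_l+l\nu)\ \cup\ \bigcup_{l=0}^{L-1}(S+v_l+l\nu).
\end{equation}

We define a system $\mathcal{E}_t$ of equations between ladders. It contains
\begin{align}
\theta_0\theta_1\,z_0\,z_1z_2\cdots z_{m-1}&=\theta_0\theta_1\,z_m\,z_1z_2\cdots z_{m-1},\tag{E1}\\
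\theta_0\theta_1\,z_0\,\theta_{-m}\theta_{1-m}&=\theta_1\,z_0,\tag{E2}\\
\theta_0\theta_1\,z_0\,z_{s+1}z_{s+3}\cdots z_{s+m-2}&=\theta_0\theta_1\,z_m\,z_{s+1}z_{s+3}\cdots z_{s+m-2}\qquad(s\in G).\tag{E3}
\end{align}
For each inclusion \eqref{eq:incl} of $\Sigma_t^*$, it also contains an equation $u=u'$, said to be of type (E4), which is constructed as follows.
Put $\kappa=|D|$. Adding the same multiple of $n$ to all atoms of the inclusion does not change its solutions, so we may assume that all their levels
exceed $\kappa$. Choose $L$ so that all these levels are less than $L-\kappa$. The ladder $u$ has length $L$ and the following data.
\begin{itemize}
\item If the inclusion has a set atom of level $l$, then $v_l$ is its offset.
\item The other $v_l$ are chosen in $D$ so that $\{v_0,\ldots,v_{\kappa-1}\}=\{v_{L-\kappa},\ldots,v_{L-1}\}=D$.
\item $C_0=\{1\}$, and for $l\geq1$, $C_l$ consists of the offsets of the constant atoms of level $l$.
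\end{itemize}
If $\alpha_0$ is a constant atom, then $u'$ is defined in the same way, with the same $v_l$, but $\alpha_0$ is ignored in forming the sets $C_l$.
If $\alpha_0$ is a set atom of level $l$, then $u'$ is obtained from $u$ by replacing $v_l$ with an integer $v'>v_l$ such that $v'\equiv1$.

Suppose that $S\subseteq R$ and $\nu=mn$, and evaluate atoms at $n$ and the tracks of $S$. Since $1\in D$, it follows from \eqref{eq:ladder},
\eqref{eq:track} and Lemma~\ref{lem:res}(2) that
\begin{equation}\label{eq:E4}
\teeth(u)\cap m\Z=m(\alpha_0\cup\alpha_1\cup\dots\cup\alpha_r),\qquad \teeth(u')\cap m\Z=m(\alpha_1\cup\dots\cup\alpha_r).
\end{equation}
We make all the choices above independently of $t$. Then $\mathcal{E}_t$ depends on $t$ only through one factor $\theta_{mt}$.

\begin{lemma}\label{lem:sound}
If $\mathcal{E}_t$ has a solution $z=(P,a^\nu)\in\fr(X)^1$ with $\nu\in\Z$, then $t\in A$.
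\end{lemma}
\begin{proof}
Put $S=\teeth(P)$. By (E2) and \eqref{eq:ladder}, we have $0\in S$ and $\nu-m,\,\nu-m+1\in S\cup\{1\}$. By (E1),
\begin{equation}\label{eq:E1}
\{0,1\}\cup S\cup\bigcup_{l=1}^{m-1}\bigl(S+l(1+\nu)\bigr)=\{0,1\}\cup(S+m)\cup\bigcup_{l=1}^{m-1}\bigl(S+l(1+\nu)\bigr).
\end{equation}
If $\nu$ were negative, then $m+\max S$ would belong to the right-hand side only. Thus $\nu\geq0$.

Suppose that some element of $S$ is not a nonnegative marker, and let $i$ be the least one. Then $i\notin\{0,1\}\cup(S+m)$, so \eqref{eq:E1} gives
$i=i'+l(1+\nu)$ with $i'\in S$ and $l\geq1$. Since $i'<i$, we have $i'\geq0$, and so $i>\nu$. Hence all elements of $S$ not exceeding $\nu$ are markers.
In particular, $\nu-m$ and $\nu-m+1$ are markers, and Lemma~\ref{lem:res}(1) gives $\nu=mn$ for some $n\in\N$.

Suppose next that $S\not\subseteq R$. Let $i$ be the least element of $S\setminus R$, and let $i\equiv s\in G$. Then $i\notin\{0,1\}\cup(S+m)$,
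so (E3) gives $i=i'+s+d+l\nu$ with $i'\in S$, $d\in D$ and $l\geq1$. Now $i'<i$, so $i'\in R$, while $i'+d\equiv0$. This contradicts Lemma~\ref{lem:res}(2).

Therefore $S\subseteq R$. By \eqref{eq:E4}, the tracks of $S$ together with $n$ solve $\Sigma_t^*$, and so $t\in A$.
\end{proof}

\begin{lemma}\label{lem:compl}
If $t\in A$, then $\mathcal{E}_t$ has a solution in $\fr(X)$.
\end{lemma}
\begin{proof}
Take a solution of $\Sigma_t^*$ as in Lemma~\ref{lem:star}, with $n$ so large that $\nu=mn$ satisfies $\nu\geq2m$ and $\nu\geq|v|$ for every $z_v$ and
$\theta_v$ occurring in $\mathcal{E}_t$. Let $S$ be its packing in $[0,N]$, where $N\geq(L+1)\nu$ for every length $L$ of a ladder in $\mathcal{E}_t$.
In particular, $N>m\nu$. Then $S\subseteq R$, and the elements of $S$ below $m\nu$ are exactly the nonnegative markers below $m\nu$.
We claim that $z=(\Gamma(S,N),a^\nu)$ is a solution.

The two sides of each equation have the same image, and their trees lie in $\Gamma$. The spine of a ladder is the smallest interval that contains
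the numbers $l\nu$ and the sets $C_l+l\nu$, for $0\leq l\leq L$, and the sets $[0,N]+v_l+l\nu$, for $0\leq l<L$. All ladders in $\mathcal{E}_t$ satisfy
$C_0\subseteq\N$, $v_0\geq0$ and $v_{L-1}\geq0$. By the choice of $\nu$ and $N$, the spine is therefore $[0,\,N+v_{L-1}+(L-1)\nu]$.
The two sides of each equation have the same $L$ and the same $v_{L-1}$. So it remains to compare teeth. For (E2), it suffices to observe that
$0$, $\nu-m$ and $\nu-m+1$ are markers in $[0,N]$.

Consider (E1) and (E3). Let $i$ belong to exactly one of $\{0,1\}\cup S$ and $\{0,1\}\cup(S+m)$. We must show that $i\in S+v_l+l\nu$ for some $l\geq1$.
We have $i\in R\cap[m\nu,N+m]$. In these equations, every $l\in[1,L-1]$ satisfies $l\leq m-1$ and $0\leq v_l\leq2m$, so $i-v_l-l\nu\in[0,N]$.
Thus it suffices to find $l\geq1$ such that $i-v_l$ is a marker. In (E1) this is possible because $v_l$ runs through $[1,m-1]$.
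In (E3) it is possible by Lemma~\ref{lem:res}(3), because $i-s\not\equiv0$ and $v_l$ runs through $s+D$.

Consider an equation of type (E4), and suppose that $i$ is a tooth of exactly one side. By \eqref{eq:E4}, $i\not\equiv0$. So $\alpha_0$ is a set atom,
say of level $l$, and $i$ lies in $S+v_l+l\nu$ or in $S+v'+l\nu$. Since $\kappa<l<L-\kappa$, we obtain
\[
\kappa\nu\leq i\leq N+(L-\kappa)\nu.
\]
Choose $d\in D$ such that $i-d$ is a marker. Then choose $l'$ with $v_{l'}=d$, taking $l'<\kappa$ if $i\leq N$, and $l'\geq L-\kappa$ if $i>N$.
In both cases the marker $i-d-l'\nu$ lies in $[0,N]$. Hence $i\in S+v_{l'}+l'\nu$, so $i$ is a tooth of both sides, a contradiction.
\end{proof}

\subsection{Reduction to a single equation}

List the equations of $\mathcal{E}_t$ as $u_j=u_j'$, where $0\leq j\leq J$, with the sides in the order given above and with (E1) listed twice,
as the first and as the last equation. Put $\sigma=b^{-2}a\inv$, and consider the inversion-free equation
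\begin{equation}\label{eq:single}
u_0\,\sigma\,u_1\,\sigma\cdots\sigma\,u_J=u_0'\,\sigma\,u_1'\,\sigma\cdots\sigma\,u_J'.
\end{equation}
We will use the classical fact that a free group has a total order that is invariant under multiplication on both sides \cite{Ne49}.

\begin{lemma}\label{lem:merge}
If $z=(P,x)\in\fr(X)^1$ solves \eqref{eq:single}, then $x$ is a power of $a$ and $z$ solves $\mathcal{E}_t$.
\end{lemma}
\begin{proof}
Let $x_v=a^vxa^{-v}\in F$, and suppose that $x_0\neq x_1$. Choose an invariant total order on $F$ with $x_0<x_1$, reversing the order if necessary.
Conjugating by powers of $a$ shows that $x_v<x_{v'}$ whenever $v<v'$. For each $j$, the ladders $u_j$ and $u_j'$ have the same length, and each
subscript of $z$ in $u_j$ is at most the corresponding subscript in $u_j'$. One of these inequalities is strict for $j=0$. Since the $\theta_v$ have image $1$,
the image of the left-hand side of \eqref{eq:single} is smaller than that of the right-hand side, a contradiction. Thus $x$ commutes with $a$,
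and so $x=a^\nu$ for some $\nu\in\Z$.

It follows that $u_j$ and $u_j'$ have the same image. Let $g_j$ be the image of $u_0\sigma\cdots u_{j-1}\sigma$, with $g_0=1$. Its height is $-2j$.
The copy of $\sigma$ that precedes $u_j$ contributes the vertices $g_jab^2$, $g_jab$, $g_ja$ and $g_j$ to the tree of the left-hand side.
The first of these lies in $g_{j-1}T(u_{j-1})$. The others lie in $g_jT(u_j)$, because $1\in C_0$ in every ladder. The same applies to the right-hand side, so
\begin{equation}\label{eq:layers}
\bigcup_{j=0}^Jg_jT(u_j)=\bigcup_{j=0}^Jg_jT(u_j').
\end{equation}

We claim that all heights in $P$ are $0$ or $1$. Suppose not. If the greatest height in $P$ is at least $2$, call it $y$ and put $j=0$.
Otherwise the least height is negative; call it $y$ and put $j=J$. Let $P_y$ be the nonempty set of elements of $P$ of height $y$.
In either case, the elements of height $y-2j$ in \eqref{eq:layers} come only from the $j$th terms, and within these terms only from translates of $P_y$.
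The $j$th equation is (E1), so
\[
\bigcup_{v\in\Phi\cup\{0\}}a^vP_y=\bigcup_{v\in\Phi\cup\{m\}}a^vP_y,\qquad\text{where }\Phi=\{l(1+\nu):1\leq l\leq m-1\}.
\]
Comparing the least and the greatest values of $\pi$ on the two sides, we see that $\Phi\cup\{0\}$ and $\Phi\cup\{m\}$ have the same minimum and
the same maximum. But the minima differ if $\nu\geq0$, and the maxima differ if $\nu<0$. This proves the claim.

For every $j$, the heights in $g_jT(u_j)$ and $g_jT(u_j')$ now lie in $\{-2j,\,1-2j\}$. These pairs are disjoint, so \eqref{eq:layers} gives
$T(u_j)=T(u_j')$, and hence $u_j=u_j'$.
\end{proof}

\begin{theorem}\label{thm:free}
Equation \eqref{eq:single} has a solution in $\fr(X)$, or in $\fr(X)^1$, if and only if $t\in A$. Hence solvability of a single inversion-free
one-variable equation is undecidable.
\end{theorem}
\begin{proof}
If $t\in A$, then the solution of $\mathcal{E}_t$ given by Lemma~\ref{lem:compl} also solves \eqref{eq:single}.
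The converse follows from Lemmas~\ref{lem:merge} and~\ref{lem:sound}.
\end{proof}

\section{Rank, solution length and conjugacy}
\label{sec:cons}

In this section $X$ is finite and nonempty, and $\mathcal{F}$ denotes either $\fr(X)$ or $\fr(X)^1$. The restriction on the rank in the previous
sections cannot be dropped. Decidability in rank one is well known, and we include the short argument.

\begin{theorem}\label{thm:rank}
The following are equivalent:
\begin{itemize}
\item[\rm(a)] $|X|=1$;
\item[\rm(b)] solvability of finite systems of equations in $\mathcal{F}$ is decidable;
\item[\rm(c)] solvability of a single one-variable equation in $\mathcal{F}$ is decidable;
\item[\rm(d)] solvability of a single inversion-free one-variable equation in $\mathcal{F}$ is decidable.
\end{itemize}
\end{theorem}
\begin{proof}
If $|X|=1$, then trees are intervals. So the elements of $\fr(X)^1$ are the triples $(i,j,x)$ of integers with $0,x\in[i,j]$, where
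\[
(i,j,x)(i',j',x')=(\min(i,x+i'),\,\max(j,x+j'),\,x+x'),\qquad(i,j,x)\inv=(i-x,\,j-x,\,-x),
\]
and $\fr(X)$ is defined by $i<j$. All of this is definable in $(\Z,+,<)$, whose first-order theory is decidable by Presburger's theorem.
Thus (a)$\implies$(b). The implications (b)$\implies$(c)$\implies$(d) are trivial, and (d)$\implies$(a) follows from Theorem~\ref{thm:free}.
\end{proof}

\begin{corollary}\label{cor:univ}
Let $|X|\geq2$.
\begin{itemize}
\item[\rm(1)] From any finite system of equations over $\mathcal{F}$, one can compute an inversion-free one-variable equation that is solvable if and only if
the system is. The number of occurrences of $z$ in this equation does not depend on the system.
\item[\rm(2)] No computable function of the length of a solvable inversion-free one-variable equation bounds the length of its shortest solution.
\end{itemize}
\end{corollary}
\begin{proof}
The word problem of $\mathcal{F}$ is decidable by comparing trees and images, so the set of solvable systems is recursively enumerable.
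By Lemma~\ref{lem:minsky}, it is many-one reducible to $A$, and (1) follows from Theorem~\ref{thm:free}. A bound as in (2) would allow us
to decide $A$ by a finite search.
\end{proof}

Finally, undecidability persists when equality is relaxed to conjugacy, although conjugacy of two given elements is decidable \cite{AKK18}.
The reason is that comparable conjugate idempotents of $\mathcal{F}$ are equal; compare \cite[Thm.~7.3]{AKK18}.

\begin{corollary}\label{cor:conj}
Let $|X|\geq2$. Given words $u(z)$ and $v(z)$, it is undecidable whether $u(z)\ci v(z)$ for some $z\in\mathcal{F}$.
\end{corollary}
\begin{proof}
Take $u=\lambda\rho$ and $v=\rho$ as in Corollary~\ref{cor:one}. For every $z$, these are idempotents with $T(v)\subseteq T(u)$.
By Lemma~\ref{lem:root}, the trees of conjugate idempotents have the same number of elements. So $u(z)\ci v(z)$ if and only if $u(z)=v(z)$.
\end{proof}

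\section{Problems}
\label{sec:problems}

The number of occurrences of $z$ in \eqref{eq:single} is fixed, but it is large, since it depends on the machine of Lemma~\ref{lem:minsky}.
At the other extreme, the equation $sz=zt$ is decidable \cite{Ch93}.

\begin{prob}
Find the least $N$ such that solvability of one-variable equations with at most $N$ occurrences of $z^{\pm1}$ is undecidable in $\fr(\{a,b\})$.
\end{prob}

Our arguments use the finiteness of Munn trees at several points, whenever an extreme vertex or tooth is chosen. In the inverse monoids presented
by finitely many relations between idempotents of $\fr(X)^1$, elements are still described by subtrees of $F$, but these may be infinite \cite{MM93}.

\begin{prob}
For which of these inverse monoids is solvability of one-variable equations decidable?
\end{prob}

The class contains the free groups, for which the answer is positive, and the free inverse monoids of rank at least two, for which it is negative.

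\end{document}
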